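\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,paralist}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Dt}{D^{\mathrm{top}}}
\newcommand{\Cone}{\mathrm{C}}
\newcommand{\Index}[1]{\textnormal{Index}_{#1}}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\rk}{rk}

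\begin{document}

\title{The Fadell--Husseini Index and the Category of Configuration Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We compute the ideal $\Index{(\ZZ/p)^k}(F(\RR^d,p^k);\FF_p)$ for every prime $p$, every $k\ge1$ and every $d\ge2$. Blagojevi\'c, L\"uck \& Ziegler computed it for $k=1$ and estimated it for $k>1$. The formula shows that
(1) the least degree of a non-zero element is $d\,2^{k-1}$ for $p=2$ and $(d-1)(p^k-p^{k-1})+k$ for $p$ odd, and
(2) the Euler class behind the convex equipartition theorem is already non-zero for the group $(\ZZ/p)^k$.

We also determine the Lusternik--Schnirelmann category of all unordered Euclidean configuration spaces: $\cat(F(\RR^d,n)/\Sym_n)=(d-1)(n-s)+s-1$, where $s$ is the least digit sum of $n$ in a prime base.
\end{abstract}

%=====================================================================
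\section{Introduction and statement of main results}
%=====================================================================

\subsection{Configuration spaces and their index}

Let $F(\RR^d,n)$ be the space of injective maps from an $n$-element set to $\RR^d$, with its free action of the symmetric group $\Sym_n$. All chains and (co)homology groups in this paper have coefficients in $\FF_p$. The \emph{Fadell--Husseini index} \cite{FH} of a $G$-space $X$ is the ideal
\[
\Index{G}(X):=\ker\bigl(H^*(\mathrm BG)\longrightarrow H^*(\mathrm EG\times_GX)\bigr).
\]
Fix a prime $p$ and integers $k\ge1$ and $d\ge2$. Let $G:=(\ZZ/p)^k$ act on $F(\RR^d,p^k)$, viewed as the space of injective maps $G\to\RR^d$, by translation. We use the following notation.
\begin{compactitem}
\item $R:=H^*(G)$, and $\MM$ is the set of subgroups of index $p$ in $G$. A subgroup called $H$ always has order $p$.
\item For $A\in\MM$ we regard $H^*(G/A)$ as a subalgebra of $R$. It is $\FF_2[t_A]$ with $\deg t_A=1$ if $p=2$, and $\FF_p[t_A]\otimes\Lambda[e_A]$ with $\deg t_A=2$, $\deg e_A=1$ if $p$ is odd. Accordingly $\fp_A\subseteq R$ is the ideal $\langle t_A\rangle$ or $\langle e_A,t_A\rangle$.
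\item $\varepsilon:=1$ if $p=2$, and $\varepsilon:=(p-1)/2$ if $p$ is odd. For a subgroup $K\le G$ we put
\[
\zeta_K:=\prod_{A\in\MM,\ A\not\supseteq K}t_A^{\,\varepsilon}\ \in H^{p^k-[G:K]}(G),\qquad \zeta:=\zeta_G.
\]
\item A \emph{frame} is a $k$-element subset $B\subseteq\MM$ whose members have intersection $0$.
\end{compactitem}

\begin{theorem}\label{Th:Main}
For every prime $p$, every $k\ge1$ and every $d\ge2$,
\[
\Index{G}(F(\RR^d,p^k))=\bigcap_{B\ \mathrm{frame}}\fq_B,
\qquad\text{where}\qquad
\fq_B:=\sum_{|H|=p}\ \zeta_H^{\,d-1}\prod_{A\in B,\ A\not\supseteq H}\fp_A .
\]
\end{theorem}

For example, let $p=k=2$ and let $x,y,z$ be the non-zero classes of degree one. Then the index is the intersection of $\langle x^dy^d,\,x^dz^{d-1},\,y^dz^{d-1}\rangle$ with the two ideals obtained from it by permuting $x,y,z$.

The proof compares the configuration space with the larger space of all maps $G\to\RR^d$ with trivial stabilizer. In Section~\ref{Sec:Ideals} we compute the index $\JJ$ of that space and write $\bigcap_B\fq_B$ as a colon ideal $(\JJ:\fa)$. The two inclusions between this ideal and the index are proved in Sections~\ref{Sec:I} and~\ref{Sec:II}.

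\subsection{Further results}

Put $N:=(d-1)(p^k-p^{k-1})$. In Section~\ref{Sec:Degree} we find the degree in which the index begins.

\begin{theorem}\label{Th:Degree}
The least degree of a non-zero element of $\Index{G}(F(\RR^d,p^k))$ is $N+2^{k-1}=d\,2^{k-1}$ if $p=2$, and $N+k$ if $p$ is odd. In particular, for $p=2$ we have $\Index{G}(F(\RR^2,2^k))=H^{\ge2^k}(G)$.
\end{theorem}

\subsection{Applications}

Section~\ref{Sec:App} contains two applications. Let $W$ be the representation of $G$ on the functions $G\to\RR$ with sum zero.

\begin{theorem}\label{Th:Euler}
The class $\zeta^{d-1}$ does not belong to $\Index{G}(F(\RR^d,p^k))$. Hence there is no $(\ZZ/p)^k$-equivariant map $F(\RR^d,p^k)\to S(W^{\oplus(d-1)})$.
\end{theorem}

We normalize the Lusternik--Schnirelmann category by $\cat(\mathrm{pt})=0$. Roth \cite[Conjecture~1.3]{Roth} conjectured that $\cat(F(\RR^d,n)/\Sym_n)=(d-1)(n-1)$.

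\begin{theorem}\label{Th:Cat}
Let $d,n\ge2$, and let $s$ be the minimum, over all primes $p$, of the sum of the digits of $n$ in base $p$. Then
\[
\cat(F(\RR^d,n)/\Sym_n)=(d-1)(n-s)+s-1 .
\]
Thus Roth's formula holds if and only if $d=2$ or $n$ is a prime power.
\end{theorem}

\subsection{Connections with earlier results}

\subsubsection{The index}
The case $k=1$ of Theorem~\ref{Th:Main} is due to Blagojevi\'c, L\"uck \& Ziegler \cite[Theorem~6.1]{BLZ}; it also follows from work of F.~Cohen \cite{Cohen}. For $k>1$ they proved that the index lies in $H^{\ge N+1}(G)$ \cite[Theorem~6.3]{BLZ}. Theorem~\ref{Th:Degree} replaces this estimate by the optimal one. It also shows that the assertion of \cite[Theorem~7.1(ii)]{BLZ}, that the index is non-zero in degree $N+1$, does not hold for $k>1$. Remark~\ref{Rem:Check} gives an independent check of this point.

The conclusion of Theorem~\ref{Th:Euler} was known for a Sylow $p$-subgroup of $\Sym_{p^k}$ in place of $G$, by Karasev, Hubard \& Aronov \cite{KHA} and Blagojevi\'c \& Ziegler \cite{BZ}. For the cyclic group $\ZZ/p^k$ with $k>1$ an equivariant map does exist \cite[Theorem~8.6]{BLZ}.

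\subsubsection{Genus and category}
Theorem~\ref{Th:Cat} was known for $d=2$ and for prime powers $n$ \cite{Roth,Karasev,BLZ}. Vassiliev \cite{Vas} and Karasev \cite{Karasev} showed that the sectional category of the covering $F(\RR^d,n)\to F(\RR^d,n)/\Sym_n$, and hence the category of its base, is at least $(d-1)(n-s)$. Baris \cite{Baris} has recently proved that this is the exact sectional category; for $d=2$ this was found independently by Callegaro \& Salvetti \cite{CS}. The upper bound in Theorem~\ref{Th:Cat}, and with it the failure of Roth's conjecture, follows by combining the theorem of Baris with an inequality of Dranishnikov \cite{Dr}. Our contribution is the matching lower bound, which exceeds the sectional category by $s-1$.

\subsubsection{Methods}
The ideals $J(m)$ of Section~\ref{Sec:Ideals} are cocircuit ideals in the sense of Dahmen \& Micchelli \cite{DM}. For their relation to Steinberg modules over finite fields, and for related resolutions, see Nguyen Dang Ho Hai \cite{Hai} and Powell \cite{Powell}. We claim no novelty for their basic properties, but prove what we need. The comparison of the partition lattice with the subgroup lattice goes back to Arone \& Dwyer \cite{AD}, and the fixed points of the partition complex are described in much more detail by Arone \& Brantner \cite{AB}. The retraction argument in Section~\ref{Sec:Cat} is modeled on the mapping theorem of F\'elix \& Halperin \cite{FeHa}.

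We use the following result several times \cite[Theorem~3.13]{BZ}: the space $F(\RR^d,n)$ has an $\Sym_n$-equivariant deformation retract $\mathcal F(d,n)$ of dimension $(d-1)(n-1)$ which is the order complex of a finite $\Sym_n$-poset.

%=====================================================================
\section{A chain model for the complement of an arrangement}\label{Sec:Model}
%=====================================================================

For a chain complex $C$ of $\FF_p[G]$-modules, $C[j]$ denotes $C$ with all degrees raised by $j$, and $C^*$ is the dual complex. We write $\HH(C):=H^*(G;C)$ for the hypercohomology, a graded $R$-module. A class in $H^j(G)$ is the same as a morphism $\FF_p\to\FF_p[j]$ in the derived category of $\FF_p[G]$. The order complex of a poset $Q$ is $\Delta Q$.

\subsection{Diagrams over a lattice}

Let $\LL$ be a finite lattice with a $G$-action. Let $T$ be an equivariant functor from $\LL$ to chain complexes, with maps $T_X\to T_Y$ for $X\le Y$. We define
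\[
D(T):=\bigoplus_{\sigma=(\hat0=X_0<\dots<X_i)}T_{X_i}[-i]
\]
to be the total complex of the differential of $T$ and the coboundary $(\delta x)_\sigma=\sum_{j=1}^i(-1)^jx_{\sigma\setminus X_j}$. In the last term of this sum the map $T_{X_{i-1}}\to T_{X_i}$ is applied. The projection $D(T)\to T_{\hat0}$ is a chain map, so an augmentation of $T_{\hat0}$ gives one of $D(T)$.

Let $P(\LL)$ be the simplicial chain complex of $\Delta\LL$ modulo the chains that miss $\hat0$ or $\hat1$. If $\hat0\ne\hat1$, then $H_j(P(\LL))=\tilde H_{j-2}(\Delta(\hat0,\hat1))$. The chains ending in $\hat1$ form a subcomplex
\[
\Dt(T)=P(\LL)^*\otimes T_{\hat1}\ \subseteq\ D(T).
\]
The next lemma is a chain level form of the diagram method of Ziegler \& \v Zivaljevi\'c \cite{ZZ}.

\begin{lemma}\label{Lem:Model}
Let $\LL$ be a finite $G$-invariant family of linear subspaces of a real representation $E$ that contains $E$ and is closed under intersection, ordered by reverse inclusion. Let $M$ be the complement of the union of its proper members, and let $T_X:=C_*(E,E{\setminus}X)$ be the singular chain complex. Then the inclusion $C_*(M)\subseteq T_{\hat0}$ defines a quasi-isomorphism $C_*(M)\to D(T)$, compatible with restriction to subfamilies.
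\end{lemma}

\begin{proof}
For an upper set $\UU\subseteq\LL{\setminus}\{\hat0\}$ we claim that the natural map
\[
C_*\bigl(E,E{\setminus}\textstyle\bigcup\UU\bigr)\longrightarrow\displaystyle\bigoplus_{X_1<\dots<X_i\text{ in }\UU,\ i\ge1}T_{X_i}[1-i]
\]
is a quasi-isomorphism. The target is the homotopy limit of $T$ over $\UU$, so the claim holds if $\UU$ is empty or has a least element. Otherwise $\UU$ is the union of two smaller upper sets $\UU'$ and $\UU''$. Every chain lies in one of them, and $\bigcup\UU'\cap\bigcup\UU''=\bigcup(\UU'\cap\UU'')$. The claim follows by induction from the Mayer--Vietoris sequences. For $\UU=\LL{\setminus}\{\hat0\}$ it identifies $D(T)$ with the homotopy fiber of $C_*(E)\to C_*(E,M)$.
\end{proof}

\subsection{The subgroup lattice}

Let $\Sub$ be the lattice of subgroups of $G$, with the trivial action. For $K\le G$ the interval $[0,K]$ is a geometric lattice, so $P([0,K])$ has cohomology only in degree $\rk K$ \cite{Bj}. We denote this cohomology group by $\St_K$. It is one-dimensional if $\rk K\le1$.

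Let $T$ be a functor on $\Sub$ and let $L\le G$. Filtering $D(T)$ by the rank of the last member of a chain gives a spectral sequence with columns $r=0,\dots,k$,
\begin{equation}\label{Eq:SS}
E_1^{r,*}=\bigoplus_{\rk K=r}\St_K\otimes H^*(L;T_K)\ \Longrightarrow\ H^*(L;D(T)).
\end{equation}
For $K'$ of index $p$ in $K$, the corresponding component of $d_1$ is the tensor product of a map $\delta_{K',K}\colon\St_{K'}\to\St_K$, independent of $T$, with the map induced by $T_{K'}\to T_K$. The column $r=k$ is $H^*(L;\Dt(T))$.

\subsection{The index as an annihilator}

\begin{lemma}\label{Lem:Ann}
Let $X$ and $Y$ be $G$-homotopy equivalent to finite free $G$-CW complexes. Let $\phi\colon C_*(X)\to C_*(Y)$ be a morphism in the derived category that commutes with the augmentations. Then $\Index{G}(X)$ is the annihilator of the image of $\HH(\phi)$. In particular, $\Index{G}(Y)$ is the annihilator of $\HH(C_*(Y))$.
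\end{lemma}

\begin{proof}
For a bounded complex $C$ of finitely generated free modules, the norm map gives a natural isomorphism $H_*(C_G)\cong H_*(C^G)=\HH(C)$. A class $f\in H^j(G)$ acts on both sides through the morphism $f\otimes\mathrm{id}\colon C\to C[j]$. Hence $\HH(C_*(X))\cong H_*(X/G)$, with $R$ acting by cap products, and likewise for $Y$. So $\Index{G}(X)$ annihilates $\HH(C_*(X))$ and its image. Conversely, suppose that $f$ annihilates the image, and let $z\in H_j(X/G)$. The value of $f$ on $z$ is the augmentation of $f\cap z$. This equals the augmentation of $f\cap\phi_*z=0$. Thus $f$ vanishes in $H^j(X/G)$.
\end{proof}

%=====================================================================
\section{Ideals generated by Euler classes}\label{Sec:Ideals}
%=====================================================================

We abbreviate $W^j:=W^{\oplus j}$ for integers $j$, while $W^K$ denotes the fixed space of a subgroup $K$. Put $c:=d-1$ and $E:=W^d$. Let $U\subseteq E$ be the set of points with trivial stabilizer and $F\subseteq U$ the set of injective maps. Then $F$ is an equivariant deformation retract of $F(\RR^d,p^k)$. Both $F$ and $U$ are complements of invariant arrangements, and both satisfy the hypothesis of Lemma~\ref{Lem:Ann}.

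For a frame $B$ let $\fa_B\subseteq R$ be the ideal generated by the products of homogeneous classes
\begin{equation}\label{Eq:a}
\prod_{A\in\MM}a_A,\qquad a_A\in H^{\ge p-2}(G/A)\ \text{ for }A\in B,\qquad a_A\in H^{p-1}(G/A)\ \text{ for }A\notin B .
\end{equation}
Put $\fa:=\sum_B\fa_B$ and $\JJ:=\langle\zeta_H^d:|H|=p\rangle\subseteq R$. This section proves the following.

\begin{theorem}\label{Th:U}
$\Index{G}(U)=\JJ$, and $(\JJ:\fa)=\bigcap_B\fq_B$.
\end{theorem}

\subsection{An exact complex}

For $L\le G$ let $S_L$ be the polynomial part of $H^*(L)$, identified with the ring of polynomials on the vector space $L$, and let $S:=S_G$. The $S_L$-module $H^*(L)$ is free. For a function $m\colon\MM\to\ZZ_{\ge0}$ put
\[
u_K:=\prod_{A\not\supseteq K}t_A^{\,m(A)},\qquad J(m):=\langle u_H:|H|=p\rangle\subseteq S .
\]
Integers stand for constant functions, and $1_I$ is the indicator function of $I\subseteq\MM$. Thus $\JJ=J(\varepsilon d)R$. Define a complex of free $S_L$-modules by
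\[
C^r(m,L):=\bigoplus_{\rk K=r,\ K+L=G}\St_K\otimes S_L,\qquad k-\rk L\le r\le k,
\]
with differential $\sum\delta_{K',K}\otimes(u_K/u_{K'})|_L$.

\begin{lemma}\label{Lem:Exact}
The complex $C^\bullet(m,L)$ is exact except in degree $k$. The $S$-dual of $C^\bullet(m,G)$ is a free resolution of $S/J(m)$.
\end{lemma}

\begin{proof}
Let $0\ne v\in L\otimes\overline\FF_p$, and let $0\ne L_0\le L$ be the smallest subgroup with $v\in L_0\otimes\overline\FF_p$. Then $t_A(v)=0$ if and only if $A\supseteq L_0$. Evaluate the complex at $v$ and filter it by the rank of $Q:=K+L_0$. Note that $K+L=G$ is a condition on $Q$. If $K'\le K$ and $K'+L_0=K+L_0$, then
\[
(u_K/u_{K'})(v)=w_K/w_{K'},\qquad w_K:=\prod_{A\not\supseteq K,\ A\not\supseteq L_0}t_A(v)^{m(A)}\ne0 .
\]
After rescaling, the associated graded complex is therefore a sum of complexes $\bigl(\bigoplus_{K+L_0=Q}\St_K,\delta\bigr)\otimes\overline\FF_p$.

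Apply \eqref{Eq:SS}, with the trivial group, to the functor that is $\FF_p$ where $K+L_0=Q$ and zero elsewhere. It shows that such a summand computes the reduced cohomology of $\Delta(0,Q]$ if $Q=L_0$. If $Q\ne L_0$, it computes the cohomology of $\Delta(0,Q]$ relative to $\Delta\{K\in(0,Q]:K+L_0\ne Q\}$. The first order complex is a cone, and the second is contracted by $K\le K+L_0\ge L_0$. So the evaluated complex is exact for every $v\ne0$.

It follows that $C^\bullet(m,L)$ and its dual have homology of finite length. The acyclicity lemma \cite[Lemme~1.8]{PS} says that a complex $0\to C_\ell\to\dots\to C_0$ of finite free modules over a local ring of depth at least $\ell$, with homology of finite length, is exact except at $C_0$. Both complexes have length $\rk L$, so it applies to their localizations at the origin. The dual of $C^\bullet(m,G)$ ends with the map $(u_H)\colon\bigoplus_HS\to S$.
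\end{proof}

For $A\in\MM$ and a subgroup $A'$ of index $p$ in $A$, put $m^A(A'):=\sum_{A''\cap A=A'}m(A'')$. For $K\le A$, the restriction $u_K|_A$ is a non-zero scalar multiple of the polynomial $u_K$ formed with the group $A$ and the function $m^A$.

\begin{lemma}\label{Lem:Colon}
If $m(A)\ge1$, then $(J(m):t_A)=J(m-1_{\{A\}})$.
\end{lemma}

\begin{proof}
The right side is generated by the $u_H$ with $H\le A$ and the $u_H/t_A$ with $H\not\le A$, so it lies in the left side. Conversely, let $t_Af=\sum h_Hu_H$. Restricting to $A$ gives a relation among the $u_H|_A$ with $H\le A$. By Lemma~\ref{Lem:Exact} for $A$ and $m^A$, all such relations are generated by those coming from $\St_K^*$ with $K\le A$ of rank two. These are restrictions of relations among the $u_H$ with $H\le A$. Subtracting a combination of the latter, we may assume that $t_A$ divides $h_H$ for all $H\le A$. Now divide by $t_A$.
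\end{proof}

\subsection{Thom complexes}

We have $W=\bigoplus_{A\in\MM}W^A$ and $W^K=\bigoplus_{A\supseteq K}W^A$. The Euler class of $W^A$ is a non-zero scalar multiple of $t_A^\varepsilon$. For $j\ge1$ define a functor on $\Sub$ by
\[
\Theta^j_K:=C_*\bigl(W^j,\,W^j{\setminus}(W^j)^K\bigr).
\]
In the derived category $\Theta^j_K$ is a shift of $\FF_p$. The map $\Theta^j_{K'}\to\Theta^j_K$ is the Euler class of $(W^j)^{K'}/(W^j)^K$, so with suitable generators it is $(\zeta_K/\zeta_{K'})^j$. For $L\le G$ let $\Theta^{j,L}$ be the subfunctor that equals $\Theta^j_K$ if $K+L=G$ and is zero otherwise.

\begin{lemma}\label{Lem:Onto}
The map $H^*(L;\Dt(\Theta^j))\to H^*(L;D(\Theta^{j,L}))$ is surjective.
\end{lemma}

\begin{proof}
The $E_1$-term of \eqref{Eq:SS} is $C^\bullet(\varepsilon j,L)\otimes_{S_L}H^*(L)$. By Lemma~\ref{Lem:Exact} the $E_2$-term is concentrated in the column $r=k$.
\end{proof}

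\subsection{Proof of Theorem \ref{Th:U}}

By Lemma~\ref{Lem:Model} we have $C_*(U)\simeq D(\Theta^d)$. Apply $\mathrm{Ext}^*_{\FF_p[G]}(-,\FF_p)$ to the filtration used in \eqref{Eq:SS}. The resulting spectral sequence converges to $H^*(U/G)$, and its $E_1$-term is the dual of $C^\bullet(\varepsilon d,G)$ tensored with $R$. By Lemma~\ref{Lem:Exact} its $E_2$-term is $R/\JJ$, concentrated in the column $r=0$. The edge map is $R\to H^*(U/G)$, so $\Index{G}(U)=\JJ$.

It remains to show that $(\JJ:\fa_B)=\fq_B$ for each frame $B$. For $I\subseteq B$ write $t_I:=\prod_{A\in I}t_A$ and $e_I:=\prod_{A\in I}e_A$. If $p=2$, then $\fa_B=\langle\zeta/t_B\rangle$ and $\fq_B=J(c+1_B)$, and Lemma~\ref{Lem:Colon} gives the claim.

If $p$ is odd, then $R=\bigoplus_{I\subseteq B}Se_I$. For $B'\subseteq B$ we have $\prod_{A\in B'}\fp_A=\bigoplus_IS\,t_{B'\setminus I}\,e_I$, and therefore
\begin{equation}\label{Eq:q}
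\fq_B=\bigoplus_{I\subseteq B}J(\varepsilon c+1_{B\setminus I})\,e_I .
\end{equation}
The ideal $\fa_B$ is generated by the classes $e_{I'}\zeta/t_{I'}$ with $I'\subseteq B$. Hence $\sum f_Ie_I$ lies in $(\JJ:\fa_B)$ if and only if $f_I\,\zeta/t_{I'}\in J(\varepsilon d)$ whenever $I\cap I'=\emptyset$. The strongest of these conditions is the one for $I'=B{\setminus}I$. By Lemma~\ref{Lem:Colon} it says that $f_I\in J(\varepsilon c+1_{B\setminus I})$. \qed

%=====================================================================
\section{The index of the configuration space, I}\label{Sec:I}
%=====================================================================

\begin{theorem}\label{Th:I}
$\Index{G}(F)\subseteq(\JJ:\fa)$.
\end{theorem}

The lattice of the arrangement with complement $F$ is the lattice $\Pi$ of partitions of the set $G$, with the partition into singletons as $\hat0$. The $G$-invariant partitions are the partitions into cosets of a subgroup, so $\Pi^G=\Sub$. We prove the theorem by extending cohomology classes from $P(\Sub)$ to $P(\Pi)$.

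\subsection{Fixed points in the partition lattice}

For $L\le G$ put $\nu(L):=[G:L]-1+\rk L$.

\begin{lemma}\label{Lem:Fixed}
$H_j(P(\Pi^L))=0$ for $j>\nu(L)$.
\end{lemma}

\begin{proof}
For $\pi\in\Pi^L$ consider the $L$-module of functions $G\to\FF_p$ that are constant on the blocks of $\pi$, modulo the constant functions. Let $V(\pi)$ be its subspace of $L$-invariants. Since $L$ is a $p$-group, $V(\pi)\ne0$ for $\pi\ne\hat1$. The space $V(\hat0)$ is represented by the functions $f$ with $f(g+l)=f(g)+\chi(l)$ for some homomorphism $\chi\colon L\to\FF_p$. So it has dimension $\nu(L)$, and its elements separate the points of $G$.

Let $\bar\pi\ge\pi$ be the partition into the common level sets of the elements of $V(\pi)$. It is $L$-invariant, and $V(\bar\pi)=V(\pi)$. Thus $\pi\mapsto\bar\pi$ is a closure operator on $\Pi^L$ that fixes $\hat0$ and $\hat1$ and preserves the proper part. The proper part therefore deformation retracts onto its closed elements. Along a chain $\hat0=\pi_0<\dots<\pi_j=\hat1$ of closed elements the spaces $V(\pi_i)$ decrease strictly, so $j\le\nu(L)$.
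\end{proof}

Let $P_L$ be the subquotient of $P(\Pi)$ spanned by the chains whose stabilizer is exactly $L$. It is a bounded complex of free $\FF_p[G/L]$-modules.

\begin{lemma}\label{Lem:Smith}
$P_L$ is chain homotopy equivalent to a bounded complex of projective $\FF_p[G/L]$-modules that vanishes in degrees $>\nu(L)$.
\end{lemma}

\begin{proof}
Let a group $C$ of order $p$ act on a finite simplicial pair $(X,Y)$. The Smith inequality \cite[Theorem~III.4.1]{Bredon} gives
\[
\dim H_j\bigl(X/C,(X^C\cup Y)/C\bigr)\le\sum_{i\ge j}\dim H_i(X,Y).
\]
The complex $C_*(X,X^C\cup Y)$ is free over $\FF_p[C]$, so it is filtered by $p$ copies of its coinvariants. Hence, if $(X,Y)$ has no homology above degree $\nu$, then neither has $(X,X^C\cup Y)$.

Start with the pair that defines $P(\Pi^L)$ and apply this successively to all subgroups of order $p$ in $G/L$. Their fixed sets are invariant because $G$ is abelian. We conclude from Lemma~\ref{Lem:Fixed} that $H_j(P_L)=0$ for $j>\nu(L)$. Projective $\FF_p[G/L]$-modules are injective, so the exact upper part of $P_L$ splits off as a contractible summand.
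\end{proof}

\subsection{Extension of classes}

\begin{lemma}\label{Lem:Extend}
The image of the restriction map $\HH(P(\Pi)^*)\to\HH(P(\Sub)^*)=\St_G\otimes R$ contains $\St_G\otimes\fa$.
\end{lemma}

\begin{proof}
Represent an element of $\St_G$ by a chain map $\theta\colon P(\Sub)\to\FF_p[k]$. Let $a=\prod a_A$ be as in \eqref{Eq:a}, and put $j_A:=\deg a_A$. Let
\[
Z_A:=\bigl(\FF_p[G/A]\to\dots\to\FF_p[G/A]\to\FF_p\bigr)
\]
be the beginning of the augmented periodic resolution, placed in degrees $j_A,\dots,0$. Its homology is concentrated in degree $j_A$. In the derived category, $a_A\colon\FF_p\to\FF_p[j_A]$ factors through the inclusion $\FF_p\to Z_A$. Hence $a$ factors through the inclusion $\iota\colon\FF_p\to Z:=\bigotimes_AZ_A$. It suffices to extend the equivariant chain map $\iota\theta\colon P(\Sub)\to Z[k]$ over $P(\Pi)$.

We add the chains with stabilizer $L$ for one subgroup $L$ at a time, in order of decreasing $|L|$. The obstruction at $L$ is the homotopy class of a $G$-chain map $P_L\to Z[k+1]$, that is, of a $G/L$-chain map $P_L\to Z^L[k+1]$. Now
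\[
Z^L=\bigotimes_{A\supseteq L}Z_A\ \otimes\ \Bigl(\bigotimes_{A\not\supseteq L}Z_A\Bigr)^{L}.
\]
There are $([G:L]-1)/(p-1)$ subgroups $A\supseteq L$ in $\MM$, and at most $k-\rk L$ of them lie in the frame $B$. So $Z^L$ has no homology in degrees below
\[
\sum_{A\supseteq L}j_A\ \ge\ [G:L]-1-(k-\rk L)=\nu(L)-k .
\]
Thus $Z^L[k+1]$ is acyclic in degrees $\le\nu(L)$, and the obstruction vanishes by Lemma~\ref{Lem:Smith}.
\end{proof}

\subsection{Proof of Theorem \ref{Th:I}}

Apply Lemma~\ref{Lem:Model} to the lattices $\Sub\subseteq\Pi$ of subspaces of $E$. Both have the top element $\{0\}$. We get a commutative square in the derived category
\[
\begin{array}{ccc}
P(\Pi)^*\otimes\Theta^d_G&\longrightarrow&C_*(F)\\
\downarrow&&\downarrow\\
P(\Sub)^*\otimes\Theta^d_G&\longrightarrow&C_*(U).
\end{array}
\]
Here $\Theta^d_G$ is a shift of $\FF_p$. The lower map is surjective on $\HH$ by Lemma~\ref{Lem:Onto} with $L=G$. By Lemma~\ref{Lem:Extend}, the image of $\HH(C_*(F))$ in $\HH(C_*(U))$ therefore contains $\fa\cdot\HH(C_*(U))$. If $f\in\Index{G}(F)$, then Lemma~\ref{Lem:Ann} shows that $f\fa$ annihilates $\HH(C_*(U))$, and hence that $f\fa\subseteq\Index{G}(U)=\JJ$. \qed

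%=====================================================================
\section{The index of the configuration space, II}\label{Sec:II}
%=====================================================================

\begin{theorem}\label{Th:II}
$(\JJ:\fa)\subseteq\Index{G}(F)$.
\end{theorem}

Together with Theorems~\ref{Th:U} and~\ref{Th:I} this proves Theorem~\ref{Th:Main}. We construct a functor $\Psi$ on $\Sub$ and chain maps $C_*(F)\to D(\Psi)\to D(\Theta^d)$, and then bound the image of the second map.

\subsection{Complexes of cosets}

Call $I\subseteq\MM$ \emph{independent} if $L_I:=\bigcap_{A\in I}A$ has index $p^{|I|}$. In this case $G/L_I\cong\prod_{A\in I}G/A$. For $K\le G$ let $\Gamma_K$ be the simplicial $G$-complex whose faces are the sets of cosets
\[
\{g_A+A:A\in I\},\qquad I\text{ independent},\quad K+L_I=G .
\]
The condition on $I$ says that characters with kernels $A\in I$ are linearly independent on $K$. The fixed complex $\Gamma_K^L$ consists of the faces with $A\supseteq L$ for all $A\in I$. It is the independence complex of a matroid. If $K\cap L=0$, then this matroid has rank $\rk K$, so $\Gamma_K^L$ is $(\rk K-2)$-connected \cite{Bj}.

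Let $\Cone\Gamma_K$ be the cone with apex $o$; in particular $\Cone\Gamma_0=\{o\}$. Put
\[
Y_K:=(W^c\times\Cone\Gamma_K)\setminus\bigl((W^c)^K\times\{o\}\bigr),\qquad
\Psi_K:=C_*(W^c\times\Cone\Gamma_K,\,Y_K).
\]
These pairs increase with $K$, so $\Psi$ is a functor on $\Sub$.

Let $\gamma\colon\Cone\Gamma_G\to W$ be the equivariant map that is linear on simplices, sends $o$ to $0$, and sends the vertex $g+A$ to the function $1_{g+A}-\frac1p\in W^A$. The image of a point of $\Cone\Gamma_K{\setminus}\{o\}$ has a non-zero component in some $W^A$ with $A\not\supseteq K$. Hence $\mathrm{id}\times\gamma$ maps $Y_K$ into $E{\setminus}E^K$. It induces a chain map
\[
\psi\colon D(\Psi)\longrightarrow D(\Theta^d)
\]
that commutes with the augmentations.

\subsection{A chain map from the configuration space}

\begin{lemma}\label{Lem:Map}
There is an equivariant chain map $\phi\colon C_*(F)\to D(\Psi)$ that commutes with the augmentations.
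\end{lemma}

\begin{proof}
Let $F_K$ be the space of maps $G\to\RR^d$ that are injective on every coset of $K$. Then $F\subseteq F_K\subseteq F_{K'}$ for $K'\le K$. By induction on $r=\rk K\ge1$ we construct $G$-maps
\[
h_K\colon F_K\times\Delta(0,K]\longrightarrow Y_K
\]
such that $h_K$ agrees with $h_{K'}$ on $F_K\times\Delta(0,K']$ for all $0\ne K'\le K$. This condition prescribes $h_K$ on $F_K\times\Delta(0,K)$. We have to extend it over the cone $\Delta(0,K]$, which has dimension $r-1$.

The space $F_K$ is coinduced from the $K$-space $F(\RR^d,|K|)$. By the homotopy extension property we may replace it by the finite $G$-complex $\mathrm{Map}_K(G,\mathcal F(d,|K|))$. The $L$-fixed set of this complex is empty unless $K\cap L=0$. In that case it is $\mathcal F(d,|K|)^{[G:K+L]}$, and its dimension is
\[
b:=c\,(|K|-1)\,[G:K+L]=\dim(W^c)^L-\dim(W^c)^{K+L}.
\]
So the cells with stabilizer $L$ over which we must extend have dimension at most $b+r-1$. The space $Y_K^L\simeq S^{b-1}*\Gamma_K^L$ is $(b+r-2)$-connected. Hence the extension exists.

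The complex $\Delta[0,G]$ is the cone on $\Delta(0,G]$ with apex the subgroup $0$. Scaling towards the point $(0,o)$ extends $h_G$ to a $G$-map $h\colon F\times\Delta[0,G]\to W^c\times\Cone\Gamma_G$. For $z\in C_*(F)$ and $\sigma=(0=K_0<\dots<K_i)$ put
\[
\phi(z)_\sigma:=h_*(z\times\sigma)\in\Psi_{K_i}.
\]
The face of $\sigma$ opposite to $K_0$ is mapped into $Y_{K_i}$, so it contributes nothing to the boundary. The other faces give the coboundary of $D(\Psi)$. Thus, with the usual signs, $\phi$ is a chain map. Its component at $\sigma=(0)$ is induced by a constant map, so it preserves the augmentation.
\end{proof}

\subsection{The image of $\psi$}

\begin{lemma}\label{Lem:Image}
The image of $\HH(\psi)$ is contained in $\fa\cdot\HH(D(\Theta^d))$.
\end{lemma}

\begin{proof}
Order the vertices of each face by a fixed total order of $\MM$, and let $\Omega_K$ be the simplicial chain complex of $(\Cone\Gamma_K,\Gamma_K)$. As a graded module,
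\[
\Omega_K=\bigoplus_{I\text{ independent},\ K+L_I=G}\FF_p[G/L_I]\,[\,|I|\,].
\]
The cross product $\Theta^c_K\otimes\Omega_K\to\Psi_K$ is a natural quasi-isomorphism, so we may replace $\Psi$ by $\Theta^c\otimes\Omega$. For an independent set $I$, the summands indexed by the subsets of $I$ form a subcomplex
\[
\Omega^I=\bigotimes_{A\in I}\Omega^A\subseteq\Omega_G,\qquad \Omega^A:=\bigl(\FF_p[G/A]\to\FF_p\bigr)\ \text{ in degrees }1,0 .
\]
It gives a subcomplex $D^I:=\Dt(\Theta^c)\otimes\Omega^I$ of $\Dt(\Psi)$. The factor $\Dt(\Theta^c)$ is quasi-isomorphic to a shifted trivial module.

\smallskip\noindent\textbf{(1)} \emph{The images of the groups $\HH(D^I)$ span $\HH(D(\Psi))$.}
Filter $D(\Psi)$ by the subcomplexes on which $|I|\le i$. The $i$-th quotient is the direct sum, over the independent sets with $|I|=i$, of the complexes $D(\Theta^{c,L_I})\otimes\FF_p[G/L_I][i]$. The complex $D^I$ lies in the $i$-th step and maps to the summand of $I$ by the composite
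\[
D^I\longrightarrow\Dt(\Theta^c)\otimes\FF_p[G/L_I][i]\longrightarrow D(\Theta^{c,L_I})\otimes\FF_p[G/L_I][i].
\]
By induction on $i$ it suffices to show that both maps are surjective on $\HH$. For the second map this is Lemma~\ref{Lem:Onto} together with Shapiro's lemma. For the first, write $G\cong L_I\times\prod_{A\in I}G/A$. The K\"unneth formula reduces the claim to the surjectivity of $H^*(G/A;\Omega^A)\to H^*(G/A;\FF_p[G/A][1])$. The target is spanned by the norm element. The connecting homomorphism sends it to its augmentation $p=0$, so this map is surjective.

\smallskip\noindent\textbf{(2)} \emph{The map $\psi$ sends $\HH(D^I)$ into $\fa\cdot\HH(\Dt(\Theta^d))$.}
The complex $\Omega^I$ belongs to the cone on the join of the sets $G/A$, $A\in I$. Near the apex this cone is the product of the cones on the sets $G/A$, and $\gamma$ is the product of their maps to the spaces $W^A$. Hence, in the derived category, $\gamma_*\colon\Omega^I\to\Theta^1_G$ is the tensor product of
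\begin{compactitem}
\item morphisms $\Omega^A\to C_*(W^A,W^A{\setminus}\{0\})\simeq\FF_p[p-1]$ for $A\in I$, and
\item the Euler classes $\FF_p\to\FF_p[p-1]$ of $W^A$ for $A\notin I$,
\end{compactitem}
each of them inflated from $G/A$. Since $H^j(G/A;\Omega^A)=0$ for $j<-1$, a morphism of the first kind has image in $H^{\ge p-2}(G/A)$. Choose a frame $B\supseteq I$. By the K\"unneth formula, the image of $\HH(\Omega^I)$ in $\HH(\Theta^1_G)\cong R$ lies in $\fa_B$. Tensoring with $\Dt(\Theta^c)$ proves (2), and the lemma follows from (1) and (2).
\end{proof}

\subsection{Proof of Theorem \ref{Th:II}}

Let $f\fa\subseteq\JJ=\Index{G}(U)$. Since $D(\Theta^d)\simeq C_*(U)$, Lemma~\ref{Lem:Ann} shows that $f$ annihilates $\fa\cdot\HH(D(\Theta^d))$. By Lemma~\ref{Lem:Image} it annihilates the image of $\HH(\psi\phi)$. The morphism $\psi\phi$ commutes with the augmentations, so $f\in\Index{G}(F)$ by Lemma~\ref{Lem:Ann}. \qed

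%=====================================================================
\section{The least degree of the index}\label{Sec:Degree}
%=====================================================================

We now prove Theorem~\ref{Th:Degree}. Put $\kappa:=2^{k-1}$ if $p=2$ and $\kappa:=k$ if $p$ is odd. For $p=2$ the class $\zeta_H^d$ lies in every $\fq_B$. For $p$ odd the class $e_B$ is independent of the frame $B$ up to a non-zero scalar, so $\zeta_H^c\,e_B$ lies in all of these ideals. In both cases the index is non-zero in degree $N+\kappa$. It remains to show that a homogeneous class $f\in\bigcap_B\fq_B$ with $\deg f<N+\kappa$ is zero.

\subsection{The case $(p,d)\ne(2,2)$}

By Lemma~\ref{Lem:Exact}, the $R$-linear relations among the classes $\zeta_H^c$ are generated in degree $N+c\,(p-1)p^{k-2}$ if $k\ge2$, and there are none if $k=1$. Since $(p,d)\ne(2,2)$, we have $c\,(p-1)p^{k-2}\ge\kappa$ for $k\ge2$. So $f$ has a unique expression $\sum_H\zeta_H^c\,h_H$ with classes $h_H$ of degree $\deg f-N<\kappa$. By uniqueness,
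\[
h_H\in\prod_{A\in B,\ A\not\supseteq H}\fp_A\qquad\text{for every frame }B .
\]
If $p=2$, then $h_H$ is divisible by all $2^{k-1}$ linear forms $t_A$ with $A\not\supseteq H$. If $p$ is odd, choose a frame none of whose members contains $H$; then $h_H\in H^{\ge k}(G)$. In both cases $h_H=0$.

\subsection{The case $p=d=2$}

Call a fraction $g=f/\prod_At_A^{m(A)}\in S[\zeta^{-1}]$ \emph{negligible} if $f\in J(m)$. By Lemma~\ref{Lem:Colon} this does not depend on the presentation of $g$, so the negligible fractions form an $S$-module. For the trivial group only $0$ is negligible.

Suppose that $g$ is negligible and has at most a simple pole along $t_A$. Then $(t_Ag)|_A$ is negligible for the group $A$. Indeed, we may take $m(A)=1$, and then $J(m)$ restricts into $J(m^A)$.

\begin{lemma}\label{Lem:Fractions}
Let $\ell\ge0$. Let $g\in S[\zeta^{-1}]$ be non-zero and homogeneous of degree at most $\ell$, with poles of order at most $\ell+1$. Then there are a basis $t_1,\dots,t_k$ of $H^1(G)$ and integers $b_i\ge0$ with $\sum b_i\le\ell$ such that $g/\prod t_i^{b_i+1}$ is not negligible.
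\end{lemma}

\begin{proof}
If $g$ is a polynomial, take any basis and a monomial $\prod t_i^{b_i}$ of $g$. The relevant ideal $J(m)$ lies in $\langle t_1^{b_1+1},\dots,t_k^{b_k+1}\rangle$, which does not contain $g$. This covers $k=0$, and we proceed by induction on $k$.

Otherwise let $j\ge1$ be the largest order of a pole of $g$, attained along $x=t_A$. Then $\bar g:=(x^jg)|_A$ is non-zero and has degree at most $\ell+j$. Its poles have order at most $2j\le\ell+j+1$. By induction there are linear forms $t_1,\dots,t_{k-1}$ that restrict to a basis of $H^1(A)$, and integers $b'_i\ge0$ with $\sum b_i'\le\ell+j$, such that $\bar g/\prod(t_i|_A)^{b_i'+1}$ is not negligible. Put $\beta_i:=\lfloor b'_i/2\rfloor$ and
\[
\lambda:=\frac{x^{j-1}}{\prod_{i<k}t_i^{\,\beta_i+1}(t_i+x)^{b'_i-\beta_i}} .
\]
Then $g\lambda$ has a simple pole along $x$, and $(xg\lambda)|_A$ is not negligible. So $g\lambda$ is not negligible.

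By partial fractions, $\lambda$ is a sum of terms $x^{-b_k-1}\prod_{i<k}\tilde t_i^{\,-b_i-1}$ with $\tilde t_i\in\{t_i,t_i+x\}$, $0\le b_i\le\beta_i$ for $i<k$, and $b_k\in\ZZ$. For each term,
\[
\sum_{i\le k}b_i=\sum_{i<k}b_i'-j\le\ell\qquad\text{and}\qquad\sum_{i<k}b_i\le\Bigl\lfloor\frac{\ell+j}2\Bigr\rfloor\le\ell .
\]
The product of $g$ with one of these terms is not negligible. If $b_k\ge0$ we are done. If $b_k<0$ we replace $b_k$ by $0$; the old product is a polynomial multiple of the new one, so the new one is not negligible either.
\end{proof}

Now let $f\ne0$ be homogeneous of degree at most $2^k-1=\deg\zeta$. The lemma for $\ell=0$ and $g=f/\zeta$ gives a frame $B$ with $f\notin J(1+1_B)=\fq_B$. Finally, the index contains $H^{\ge2^k}(G)$ because $\dim\mathcal F(2,2^k)=2^k-1$. This completes the proof of Theorem~\ref{Th:Degree}. \qed

\begin{remark}\label{Rem:Check}
Here is a direct proof that the index vanishes in degree $N+1=2d-1$ when $p=k=2$ and $d\ge3$. Decompose $E$ according to the characters $x,y,z$. Then $F$ is the space of triples $(u,v,w)$ in $\RR^d$ no two of which agree up to sign. Let $X=S^{d-1}\times S^{2d-1}$ be given by $|u|=2$ and $|v|^2+|w|^2=1$; its index is $\langle x^d,y^dz^d\rangle$. The hypersurface $\langle v,w\rangle=0$ of $X$ lies in $F$, and its quotient is Poincar\'e dual to $x$ in $X/G$. So $f\in\Index{G}(F)$ implies $xf\in\langle x^d,y^dz^d\rangle$. If $\deg f=2d-1$, then $x^{d-1}$ divides $f$. By symmetry $(xyz)^{d-1}$ divides $f$, and hence $f=0$.

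The argument in \cite[Section~7.2]{BLZ} identifies $E_2^{0,N}$ with $E_{N+1}^{0,N}$ in the Serre spectral sequence, which leaves out the differentials into the intermediate rows. The proof of the coincidence theorem \cite[Theorem~8.8]{BLZ} uses a class of degree $N+1$ in the index. By Theorem~\ref{Th:Degree} that proof is valid if its cohomological hypothesis is imposed in the degrees $0<i<N+\kappa$.
\end{remark}

%=====================================================================
\section{Two applications}\label{Sec:App}
%=====================================================================

\subsection{Equivariant maps to a sphere}

\begin{proof}[Proof of Theorem~\ref{Th:Euler}]
Let $B$ be a frame. We have $\fq_B\cap S=J(\varepsilon c+1_B)$, by \eqref{Eq:q} if $p$ is odd. Lemma~\ref{Lem:Colon} gives $(J(\varepsilon c+1_B):\zeta^c)=J(1_B)$. This is a proper ideal, because no $H$ is contained in all members of $B$. So $\zeta^c\notin\fq_B$, and $\zeta^c$ is not in the index by Theorem~\ref{Th:Main}. Up to a scalar, $\zeta^c$ is the Euler class of $W^c$, so it lies in $\Index{G}(S(W^c))$. An equivariant map $F\to S(W^c)$ would put it in $\Index{G}(F)$.
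\end{proof}

\subsection{The category of unordered configuration spaces}\label{Sec:Cat}

We need the following facts from \cite[Chapters~1 and~8]{CLOT}. The category of a connected covering space is at most that of the base. The category weight of a non-zero cohomology class is at most the category, and it is superadditive on non-zero products. A class of positive degree has weight at least $1$, and a class of degree $j$ pulled back from the classifying space of a finite group has weight at least $j$.

\begin{proof}[Proof of Theorem~\ref{Th:Cat}]
\textbf{(1)} \emph{The upper bound.}
For $d=2$ the asserted value is $n-1=\dim\mathcal F(2,n)$. Let $d\ge3$ and let $X$ be a triangulation of $\mathcal F(d,n)/\Sym_n$. Its universal cover is $(d-2)$-connected. The category of its classifying map $u_X\colon X\to\mathrm B\Sym_n$ is the sectional category of this cover, which is $(d-1)(n-s)$ by \cite[Theorem~A]{Baris}. Dranishnikov \cite[Theorem~4.5]{Dr} proved that a simplicial complex with $r$-connected universal cover satisfies
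\[
\cat X\le\frac{r\cat(u_X)+\dim X}{r+1}.
\]
With $r=d-2$ this gives $\cat X\le(d-2)(n-s)+n-1=(d-1)(n-s)+s-1$.

\smallskip\noindent\textbf{(2)} \emph{Reduction to a product.}
Choose a prime $p$ for which $n$ has digit sum $s$, and write $n=n_1+\dots+n_s$ with $n_i=p^{k_i}$, $k_i\ge0$. Let $G_i:=(\ZZ/p)^{k_i}$ and $G':=\prod G_i\le\Sym_n$. The group $G'$ acts freely on the compact space
\[
\widetilde Y:=\mathcal F(d,s)\times\prod_{i=1}^s\mathcal F(d,n_i),
\]
with the trivial action on the first factor. For small $\eta>0$ there is a $G'$-map
\[
\iota\colon\widetilde Y\longrightarrow F(\RR^d,n),\qquad(y,x^1,\dots,x^s)\longmapsto(y_i+\eta\,x^i_a)_{i,a}.
\]
Let $\rho\colon F(\RR^d,n)\to F(\RR^d,s)\times\prod_iF(\RR^d,n_i)$ record the first point of each block, and the blocks themselves. This map is not equivariant. The formula
\[
\Bigl((y_i+\tau\eta\,x^i_1)_i,\ \bigl(\tau y_i+(1-\tau+\tau\eta)\,x^i\bigr)_i\Bigr),\qquad0\le\tau\le1,
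\]
is a homotopy from the inclusion of $\widetilde Y$, which is a homotopy equivalence, to $\rho\iota$. So $\iota$ has a left homotopy inverse.

Put $Y:=\widetilde Y/G'$, and let $\bar\iota\colon Y\to F(\RR^d,n)/G'$ be the induced map. Let $O$ be an open set whose inclusion into $F(\RR^d,n)/G'$ is null-homotopic. Lifting the null-homotopy gives a null-homotopic section $O\to F(\RR^d,n)$. It pulls back to a section $\sigma\colon\bar\iota^{-1}(O)\to\widetilde Y$ for which $\iota\sigma$ is null-homotopic. Since $\iota$ has a left homotopy inverse, $\sigma$ is null-homotopic. Hence so is the inclusion $\bar\iota^{-1}(O)\to Y$. This proves
\[
\cat Y\le\cat(F(\RR^d,n)/G')\le\cat(F(\RR^d,n)/\Sym_n).
\]

\smallskip\noindent\textbf{(3)} \emph{The lower bound.}
We have $Y=\mathcal F(d,s)\times\prod_i\mathcal F(d,n_i)/G_i$. The first factor carries a non-zero product of $s-1$ classes of degree $d-1$ \cite{Cohen}. By Theorem~\ref{Th:Euler}, the factor $\mathcal F(d,n_i)/G_i$ carries a non-zero class of degree $(d-1)(n_i-1)$ pulled back from $\mathrm BG_i$; for $n_i=1$ take the class $1$. The product of these last classes is pulled back from $\mathrm BG'$ and has degree $(d-1)(n-s)$. By the K\"unneth formula the product of all the classes is non-zero. Its category weight is at least $(d-1)(n-s)+s-1$, and therefore so is $\cat Y$.

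The resulting value equals $(d-1)(n-1)-(d-2)(s-1)$. Since $s=1$ exactly when $n$ is a prime power, the last statement of the theorem follows.
\end{proof}

\end{document}
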